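# The mobility edge for transversely two-periodic random potentials on a binary tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Schrödinger operator on the binary tree with a transversely two-periodic random potential at small coupling $a$. Unless the potential is radial, the spectrum is purely absolutely continuous on the whole free band, apart from two strips of width $O(a^{2/3})$ at its ends. We compute the width of these strips to leading order and show that there is no absolutely continuous spectrum beyond the resulting edge. No regularity of the distribution is needed. If the single site distributions have densities, the spectrum beyond the edge is pure point.

## 1. Introduction

A weak random potential with independent values does not destroy the absolutely continuous spectrum of a regular tree. This was proved by Klein [K], and by other methods in [ASW, FHS1]. For suitable bounded distributions there is absolutely continuous spectrum even at the spectral edges [AW], while mobility edges have been established for unbounded distributions [AL]. A radial random potential, on the other hand, is one-dimensional and localizes at every disorder.

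Froese, Hasler and Spitzer [FHS2] studied a model between these extremes, in which a random pair $(q_1,q_2)$ is repeated across each sphere. In terms of the correlation $\delta=2\mathbb E q_1q_2/\mathbb E(q_1^2+q_2^2)$, the radial case is $\delta=1$. For $\delta<1/2$ and weak disorder they proved pure absolute continuity on an interval $(-\lambda_0,\lambda_0)$. Their proof requires $\lambda_0<2\sqrt{(1-2\delta)/(1-\delta)}\le\sqrt6$, whereas the free band is $[-2\sqrt2,2\sqrt2]$. Froese, Lee, Sadel, Spitzer and Stolz [FLSSS] later proved localization at all energies when the non-radial part of the potential is very small or very large. They asked whether the band edges are localized when absolutely continuous spectrum is present.

We extend the theorem of [FHS2] to every $\delta<1$ and every $\lambda_0<2\sqrt2$. We then find where the absolutely continuous spectrum ends, with the exact constant. This also answers the question of [FLSSS] at weak disorder.

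We use the recursion of [FHS2], but at real energies, where it is a random composition of Blaschke products. The general dichotomy between expansion and synchronization for such compositions is treated in [GO]. Here the radial part of the potential contracts, at the rate given by the one-dimensional weak disorder formula [PF]. The non-radial part expands, through rare visits to an interval of length about $a$. Most of the work consists in finding the frequency of these visits.

## 2. The model and the main theorem

Let $\Delta$ be the adjacency operator of the rooted binary tree. Its sign is immaterial. For each sphere other than the root we draw a pair $(q_1,q_2)$ with law $\nu$, independently for different spheres. On that sphere, $Q$ equals $q_1$ at all first children and $q_2$ at all second children. The value $Q(0)$ at the root is independent, with an arbitrary law $\nu_0$. Let $H_a=\Delta+aQ$. We assume
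$$\operatorname{supp}\nu\subset[-1,1]^2,\qquad \mathbb E(q_1+q_2)=0,\qquad \nu(q_1\ne q_2)>0. \tag{1}$$
The last condition says that $\delta<1$. Set
$$\Gamma=\frac{\mathbb E(q_1+q_2)^2}{\mathbb E|q_1-q_2|}. \tag{2}$$

**Theorem 1.** *Let $\nu$ satisfy (1) and let $\epsilon>0$. For each sufficiently small $a>0$ the following hold almost surely.*

*(i) The interval $\{\lambda: 8-\lambda^2>((\Gamma+\epsilon)a)^{2/3}\}$ lies in the spectrum of $H_a$, and the spectrum there is purely absolutely continuous.*

*(ii) If $\epsilon<\Gamma$, then $H_a$ has no absolutely continuous spectrum in $\{\lambda: 8-\lambda^2<((\Gamma-\epsilon)a)^{2/3}\}$. If in addition $\nu_0$ and the two marginals of $\nu$ are absolutely continuous, the spectrum in this set is pure point.*

Thus for $|\delta|<1$ the mobility edges lie at
$$\pm\Big(2\sqrt2-\frac{(\Gamma a)^{2/3}}{4\sqrt2}+o(a^{2/3})\Big).$$
For example, $\Gamma=1$ if $q_1,q_2$ are independent and uniform on $[-1,1]$, and $\Gamma=2$ if they are independent signs. Part (ii) is not vacuous, since $H_a$ has essential spectrum within distance $a$ of every point of the free band. We do not resolve the window of width $o(a^{2/3})$ around the edge. For singular distributions we do not exclude singular continuous spectrum in (ii).

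Let $H_x$ be the restriction of $H_a$ to the forward tree at $x$. Let $\mu_x$ be its spectral measure for $\delta_x$, and $z_x(\lambda)$ the Borel transform of $\mu_x$. If all the $\mu_x$ are absolutely continuous on an interval, or all singular, or all pure point, then $H_a$ has the same spectral type there [FLSSS, Lemma 2.2 and the remarks after it]. Each $H_x$ is a copy of $H_a$ with $\nu_0$ possibly replaced by a marginal of $\nu$. So it suffices to study $\mu_0$.

If $x$ lies in the $n$th sphere and has children $x',x''$, then $u_n=(\lambda+z_{x'}+z_{x''})/\sqrt2$ depends only on $n$, and $z_x=-1/(\sqrt2u_n-aQ(x))$. Put
$$E=\frac\lambda{\sqrt2},\qquad s=\frac{a(q_1+q_2)}{2\sqrt2},\qquad r=\frac{a|q_1-q_2|}{2\sqrt2},\qquad \sigma^2=\mathbb Es^2,\qquad\bar r=\mathbb Er .$$
The recursion of [FHS2] becomes $u_{n-1}=\phi_n(u_n)$, where the $\phi_n$ are independent copies of
$$\phi(u)=R(g(u-s)),\qquad g(v)=v-r^2/v,\qquad R(w)=E-1/w. \tag{3}$$
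Write $\Phi_n=\phi_1\circ\dots\circ\phi_n$. For $E=2\cos\theta$ and $\Gamma>0$ we note that
$$\frac{(8-\lambda^2)^{3/2}}{\Gamma a}=\frac{8\bar r\sin^3\theta}{\sigma^2}. \tag{4}$$

## 3. Two criteria at real energies

Let $\hat u=(u-i)/(u+i)$ be the disc coordinate on the upper half-plane $\mathbb H$. For $\operatorname{Im}E>0$, two steps of the recursion map $\mathbb H$ into a fixed compact subset, so $\Phi_n(i)\to u_0$. Hence, as functions of real $E$, the bounded functions $\widehat{\Phi_n(i)}$ converge weak-$*$ to $\hat u_0(E+i0)$.

For real $E$, the map $\Phi_n$ is a smooth covering of the circle $\mathbb R\cup\{\infty\}$. Let $D\Phi_n$ be its derivative with respect to $d\omega(y)=dy/\pi(1+y^2)$. Let $P(u,y)=(1-|\hat u|^2)/|\hat u-\hat y|^2$ be the Poisson kernel. Expanding $1/(x-\Phi_n(u))$ in partial fractions and taking imaginary parts gives the classical Aleksandrov–Clark identity
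$$P(\Phi_n(u),x)=\sum_{\Phi_n(y)=x}\frac{P(u,y)}{D\Phi_n(y)}. \tag{5}$$
On continuous functions on the circle define
$$T_pf(x)=\mathbb E\sum_{\phi(y)=x}D\phi(y)^{-p}f(y),$$
and let $\Lambda_p(E)$ be the spectral radius of $T_p$. Define also
$$\gamma(E)=\limsup_{n\to\infty}\frac1n\,\mathbb E\int\log D\Phi_n\,d\omega .$$

**Lemma 2.** *Suppose that $\Lambda_p(E_0)<1$ for some $p>1$. Then there is a neighbourhood of $\sqrt2E_0$ on which, almost surely, $\mu_0$ is absolutely continuous with almost everywhere positive density.*

*Proof.* Choose $n$ with $\sup T_p^n1<2^{-p-1}$ at $E_0$. By (5) with $u=i$, the weights $w_y=1/D\Phi_n(y)$ on a fibre $\Phi_n^{-1}(x)$ have bounded sum. By dominated convergence, the bound on $T_p^n1$ therefore persists on a compact neighbourhood $U$ of $E_0$.

Let $\varrho$ be the least distance $|\hat y-\hat y'|$ between two points of a fibre, over all $x$ and all $E\in U$. It is a positive random variable. Since $P(u,y)\le2/|\hat u-\hat y|$, on the event $\varrho\ge\varrho_0$ at most one point of a fibre has $P(u,y)>4/\varrho_0$. On this event (5) gives
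$$P(\Phi_n(u),x)^p\le2^{p-1}\sum_yw_y^pP(u,y)^p+C(\varrho_0).$$
On the complement, Jensen's inequality gives the bound $C\sum_yw_yP(u,y)^p$. Let $M_j=\sup_x\mathbb E\,P(\Phi_j(i),x)^p$. By independence,
$$M_{j+n}\le\big(\tfrac14+C\,\mathbb P(\varrho<\varrho_0)\big)M_j+C(\varrho_0).$$
Taking $\varrho_0$ small shows that $M_j$ is bounded uniformly in $j$ and $E\in U$.

The Herglotz functions $G_j=-1/(\sqrt2\Phi_j(i)-aQ(0))$ are continuous up to the real axis and converge to $z_0$ in $\mathbb H$. So $\pi^{-1}\operatorname{Im}G_j\,d\lambda\to\mu_0$ vaguely. Since $\operatorname{Im}G_j\le P(\Phi_j(i),aQ(0)/\sqrt2)$, Fatou's lemma gives $\liminf_j\int_U(\operatorname{Im}G_j)^p\,dE<\infty$ almost surely. Thus $\mu_0$ has an $L^p$ density in the interior of $\sqrt2U$.

Integrating the bound on $M_j$ over $x$ bounds $\mathbb E(1-|\widehat{\Phi_j(i)}|)^{1-p}$. The function $(1-|z|)^{1-p}$ is convex, so weak lower semicontinuity gives $\mathbb E\int_U(1-|\hat u_0(E+i0)|)^{1-p}dE<\infty$. Hence $\operatorname{Im}z_0(\lambda+i0)>0$ almost everywhere in $\sqrt2U$. ∎

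**Lemma 3.** *Suppose that $\gamma<0$ on an interval $U$. Then almost surely $\mu_0$ is singular on $\sqrt2U$. If $\nu_0$ is absolutely continuous, then almost surely $\mu_0$ is pure point there.*

*Proof.* Fix $E\in U$, and let $d(u)$ be the hyperbolic distance from $u$ to $i$. By the Schwarz–Pick lemma $d(\Phi_n(i))$ is subadditive. So $d(\Phi_n(i))/n$ converges almost surely and in mean to a constant $\gamma'$. From (5) we have $D\Phi_n\ge e^{-d(\Phi_n(i))}$, so $\gamma'\ge-\gamma>0$. Consecutive points $\Phi_n(i)$ are a bounded hyperbolic distance apart. They therefore converge to a point of the circle (compare [GO]).

By Fubini's theorem and weak-$*$ convergence, this limit is almost surely $u_0(E+i0)$ for almost every $E\in U$. Thus $z_0(\lambda+i0)$ is real almost everywhere, and $\mu_0$ is singular.

For such $E$ the real numbers $u_n=\lim_j\phi_{n+1}\circ\dots\circ\phi_j(i)$ form a stationary ergodic sequence. As $u\to y$ on the circle, $d(u)-d(\phi(u))$ tends to $\log D\phi(y)$, and this difference is bounded below by $-d(\phi(i))$. Fatou's lemma gives
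$$\mathbb E\log D\phi_1(u_1)\le\liminf_j\big(\mathbb E\,d(\Phi_j(i))-\mathbb E\,d(\Phi_{j+1}(i))\big)\le-\gamma'.$$
By the ergodic theorem, $D\Phi_n(u_n)$ decays exponentially.

Let $\psi(x)$ be the product of the numbers $-z_y(\lambda+i0)$ along the path from $0$ to $x$, omitting $y=0$. Then $(H_a-\lambda)z_0\psi=\delta_0$, and
$$\sum_{|x|=n}\psi(x)^2=\Phi_n'(u_n)\le(1+u_0^2)D\Phi_n(u_n).$$
So $\psi\in\ell^2$, and $\int(\lambda'-\lambda)^{-2}d\mu_0(\lambda')<\infty$ for almost every $\lambda\in\sqrt2U$. By the theorem of Simon and Wolff [SW], $\mu_0$ is then pure point there for Lebesgue almost every value of $Q(0)$. ∎

## 4. Two chains on the circle

Changing the signs of $\lambda$ and $Q$ conjugates $\phi$ by a reflection, and there is no essential spectrum for $|E|>2+a$. So we assume $0\le E\le2+a$.

We will argue by contradiction along sequences with $a\to0$. The symbols $o(\cdot)$ and $\ll$ refer to such a sequence, and $O(t^\infty)$ means $O(t^n)$ for every $n$. Constants may depend on $\nu$, $\epsilon$ and $p$.

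Write $E=2\cos\theta$ with $0<\theta\le\pi/2$ if $E<2$, and put $\theta=0$ otherwise. Define
$$t=\max(\sin\theta,a^{3/8}),\qquad L=\log(1/t),\qquad N(w)=w^2-Ew+1,\qquad k(w)=\min(1,a^2/w^2).$$
We call $E$ *elliptic* if $t=\sin\theta$, and *extreme* otherwise. In both cases $a\le t^{8/3}$.

The form $dw/N$ is invariant under $R$. So in the coordinate $X=\int_0^wdw'/N(w')$, the map $R$ is translation by $-\tau$, where $\tau=\int_{-\infty}^0dw/N$. Put $\chi(X)=1/N(w)$.

For elliptic $E$ we have $N=|w-e^{i\theta}|^2\ge t^2$. The coordinate $X$ runs over a circle of length $\pi/t$, and
$$w=\frac{\sin tX}{\sin(tX+\theta)},\qquad\tau=\frac\theta t,\qquad\chi(X)=\frac{\sin^2(tX+\theta)}{t^2}.$$
For extreme $E$ we have $|E-2|\le2t^2$. We then use $X$ only on the arc $|w-1|\ge4t$, where $N\asymp(w-1)^2$. As $t\to0$, in both cases $\tau\to1$, $|\chi'|\le C(1+|X|)$, and $\chi\asymp(X+\tau)^2$ on this arc.

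Let $v_\pm$ be the roots of $g(v)=w$, with $|v_+|\ge r\ge|v_-|$. Put $\rho(v)=1/g'(v)=v^2/(v^2+r^2)$ and $\rho_\pm=\rho(v_\pm)$. Then
$$v_++v_-=w,\qquad |v_-|\le\min(r,r^2/|w|),\qquad\rho_++\rho_-=1,\qquad\rho_-\asymp\min(1,r^2/w^2).$$
When $r=0$ we set $\rho\equiv1$, $v_+=w$ and $v_-=\rho_-=0$.

For elliptic $E$, we change the metric to $dw/N$ and conjugate by $R$. This does not change $\Lambda_p$, and it turns $T_p$ into
$$T_pf(w)=\mathbb E\sum_\pm W_\pm^p\,f(R^{-1}(v_\pm+s)),\qquad W_\pm=\rho_\pm\frac{N(w)}{N(v_\pm+s)}. \tag{6}$$
We expand in $s$ and $v_-$, using $(\log N)^{(j)}=O(N^{-j/2})$. For $|w|\ge1/2$, the quantities $v_-,\rho_-,W_-$ are $O(a^2)$. For $|w|\le1/2$ we have $N\asymp1$, and both $v_-$ and $\rho_-(|w|+a)$ are $O(a\sqrt k)$. For $1<p\le2$ this gives
$$T_p1=1+\sigma^2V_p-\kappa_p+O\big(a^3/t^3+a^2/t+a\sqrt k\big), \tag{7}$$
where
$$V_p=\tfrac12N^p(N^{-p})''=O(t^{-2}),\qquad\kappa_p=\mathbb E(1-\rho_+^p-\rho_-^p)\ge ck.$$
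The last inequality uses $\nu(q_1\neq q_2)>0$.

Since $T_p$ is a positive operator on the continuous functions on a compact space, there is a probability measure $m$ with $m(T_pf)=\Lambda_pm(f)$ for all $f$ [KR]. We call it an eigenmeasure. Integrating (7) shows that
$$\Lambda_p\ge1\quad\Longrightarrow\quad m(k)\le Ca^2/t^2\ \text{ and }\ \Lambda_p\le1+Ca^2/t^2. \tag{8}$$

The *forward chain* is $u\mapsto\phi(u)$. The *backward chain* is $w\mapsto R^{-1}(v_++s)$. From a starting point of modulus at least $2a$, Taylor's formula shows that a step of either chain has the form
$$X\mapsto X\pm\big(\tau+s\chi(X)\big)+O\big(a^2(1+|X|)^3+a\sqrt k\big). \tag{9}$$
The upper sign belongs to the backward chain. For that chain we also have
$$\log W_+=s\chi'(X)+O(a^2/t^2+k). \tag{10}$$

We say that $m$ is *lower flat with density $D$ at scale $\ell$* on a set if $m(I)\ge(1-o(1))D|I|$, uniformly over intervals $I$ in the set with $|I|\ge\ell$. Lengths are measured in $X$. *Upper flat* is defined by $m(I)\le(1+o(1))D|I|$.

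Our main technical result concerns sequences with $a\to0$, $t\to0$ and $\sigma\ne0$, in one of two situations.

* **(B)** $t^3\ge ca$, the exponent $p\in(1,2]$ is fixed, $\Lambda_p\ge1$, and $m$ is an eigenmeasure. Here "flat" means lower flat.
* **(F)** $t^3\le Ca$, and $m$ is a stationary probability measure of the forward chain. Here "flat" means upper flat.

**Lemma 4.** *(a) For elliptic $E$, the measure $m$ is flat with density $t/\pi$ at scale $\max(at^{-5/2},t^4)$ on the whole circle.*

*(b) For elliptic $E$ with $t\le a^{1/6}$, it is flat with density $t/\pi$ at scale $aL^{-3}$ on $|X|\le1/5$.*

*(c) In case (F), $m(k)\le t^{3.4}$ for small $a$.*

The proof is deferred to Section 7. Since $m$ has total mass one, (a) implies that the law of $(w-\cos\theta)/t$ tends to the Cauchy law $\omega$.

## 5. Bounding $\Lambda_p$

Together with Lemma 2, the next lemma proves Theorem 1(i).

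**Lemma 5.** *For small $a$, if $8-\lambda^2\ge((\Gamma+\epsilon)a)^{2/3}$, then $\Lambda_p<1$ for some $p\in(1,2]$.*

*Proof.* Otherwise there is a sequence of such energies, with $a\to0$, for which $\Lambda_p\ge1$ for all $p\in(1,2]$. These energies are elliptic and satisfy $t^3\ge ca$. We may assume $\theta\to\theta_*$. Let $x=tX\in\mathbb R/\pi\mathbb Z$.

*Case 1: $\sigma\ne0$ and $\theta_*=0$.* Suppose first that $t\ge a^{1/6}$ along a subsequence. Lemma 4(a) gives $m(|X|\le t^{7/2})\ge ct^{9/2}$. Hence $m(k)\ge ca^2t^{-5/2}$, which contradicts (8).

So we may assume $t\le a^{1/6}$. With $y=(w-\cos\theta)/t$,
$$t^2V_p=-\frac p{1+y^2}+\frac{2p(p+1)y^2}{(1+y^2)^2},\qquad\text{so}\qquad t^2m(V_p)\to\frac{p(p-1)}4 .$$
The function $\kappa_p(a\,\cdot)$ is continuous and independent of $a$. The substitution $w=g(v)$ gives $\int\kappa_p\,dw=\bar rI_p$, where
$$I_p=\int_{\mathbb R}\Big(1-\Big(\frac{v^2}{1+v^2}\Big)^{p-1}\Big)dv,\qquad\lim_{p\downarrow1}\frac{I_p}{p-1}=\int_{\mathbb R}\log(1+v^{-2})\,dv=2\pi .$$
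By (7), (8) and Lemma 4(b),
$$0\le\Lambda_p-1\le(1+o(1))\frac{p(p-1)\sigma^2}{4t^2}-(1-o(1))\frac{t\bar rI_p}\pi .$$
By (4), $8\bar rt^3\ge(1+\epsilon/\Gamma)\sigma^2$. So the right side is negative if $p$ was fixed close enough to $1$.

*Case 2: $\sigma\ne0$ and $\theta_*>0$.* Fix $p$ close to $1$, depending on $\theta_*$, and let $m_*$ be a weak limit of the eigenmeasures. By (6) and (8), $m_*$ is invariant under $x\mapsto x+\theta_*$, and
$$\int(\sin x)^{-2}dm_*<\infty. \tag{11}$$
In particular $m_*$ is not uniform. So $\theta_*/\pi$ is rational, with denominator $b\ge2$. The measure $m_*$ has period $\pi/b$ and no mass on the lattice $(\pi/b)\mathbb Z$.

Let $F$ be smooth, of period $\pi/b$, and zero near the lattice. The branch $v_-$ ends near $\theta_*$, so it does not contribute to $T_pF$. Thus $T_pF$ vanishes near $x=0$, and elsewhere
$$T_pF(x)=\mathbb E\,(1+\xi'(x))^p\,F\big(x+\theta-\theta_*+\xi(x)\big).$$
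Here, with $\alpha=\sin^2(x+\theta)/t$ and with the error measured in $C^1$,
$$\xi=s\alpha+\tfrac12s^2\alpha\alpha'+r^2\alpha/w+O(a^3).$$
The function $\alpha/w-t^2\cot x$ is a combination of $1$, $\cos2x$ and $\sin 2x$.

We now expand the identity $m(T_pF-F)=(\Lambda_p-1)m(F)$. If $|\theta-\theta_*|/a^2$ is unbounded, we obtain $m_*(F')=0$ for all such $F$. Then $m_*$ is uniform, which is impossible. Otherwise we divide by $a^2$, pass to a subsequence, and average the coefficients over the $b$ translates. On the cell $(0,\pi/b)$ this gives
$$\int\Big[AF''+\big(\beta+(p+\tfrac12)A'\big)F'+\big(p\beta'+\tfrac p2A''+V-\mu\big)F\Big]dm_*=0 .$$
In this formula:

* $A>0$ is the limiting average of $\sigma^2\alpha^2/2a^2$;
* $V=O(p-1)$ is smooth;
* $\mu=\lim(\Lambda_p-1)/a^2\ge0$;
* $\beta=\text{const}+c\cot bx$ with $c>0$, so $\beta$ is decreasing.

Hence $m_*$ has a smooth density $h\geq0$ on the cell, and
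$$Ah''+\big((\tfrac32-p)A'-\beta\big)h'=\big(\mu-V-(p-1)(\beta'-\tfrac12A'')\big)h\ge-C(p-1)h,$$
with $C$ independent of $p$. By uniqueness for this equation, $h>0$. By (11), $\liminf h=0$ at both ends of the cell. So $h$ has a critical point $x_0$.

Suppose $\beta(x_0)\le0$. To the right of $x_0$, the function $\psi=-h'/h$ satisfies $\psi'\le C(\psi+p-1)$ whenever $0\le\psi\le1$. Also $\psi(x_0)=0$. For $p$ close to $1$ it follows that $\psi\le1$ on $[x_0,\pi/b)$. Then $h$ is bounded below at the right end, a contradiction. If $\beta(x_0)\ge0$, the same argument applies to the left.

*Case 3: $\sigma=0$.* Take $p=2$. Put $\hat m=m(e^{2ix})$ and $K=m(\mathbb EW_-)$. Since $N(w)/w^2\ge t^2$, we have $K\ge ca^2t^2$.

By (5), $W_++W_-$ is the Poisson kernel of $g(e^{i\theta})$ in the disc centred at $e^{i\theta}$. That point is at distance $O(a^2/t)$ from the centre. Therefore $W_++W_-=1+\operatorname{Re}(\zeta e^{2ix})+O(a^4/t^2)$ with $\zeta=O(a^2/t)$. Since $W_+\ge1/4$ and $W_+^2+W_-^2=(W_++W_-)^2-2W_+W_-$,
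$$0\le\Lambda_2-1\le C\frac{a^2}t|\hat m|+C\frac{a^4}{t^2}-\frac K2 .$$
From (6) we also have $T_2e^{2ix}=e^{2i(x+\theta)}+O(a^2/t+\mathbb EW_-)$. As $|\Lambda_2-e^{2i\theta}|\ge2t$, this gives $|\hat m|\le C(a^2/t+K)/t$. Combining the two estimates yields $K\le Ca^4/t^3$. This contradicts $K\ge ca^2t^2$, because $a^2=O(t^6)$. ∎

## 6. Bounding $\gamma$

Together with Lemma 3, the next lemma proves Theorem 1(ii). Its proof compares the information lost by a two-to-one map, which is Ruelle's folding entropy [R], with an entropy of Furstenberg's type [F].

**Lemma 6.** *Let $\epsilon<\Gamma$. For small $a$, if $0\le E\le2+a$ and $8-\lambda^2\le((\Gamma-\epsilon)a)^{2/3}$, then $\gamma(E)<0$.*

*Proof.* Suppose that $\gamma\ge0$ along a sequence of such energies with $a\to0$. Then $t^3\le Ca$. Fix $f\in C_c^\infty(\mathbb R)$ and put
$$F(w)=t^{-1}f((w-1)/t),\qquad\tilde\rho=\frac{\rho+a^2}{1+2a^2},\qquad Z(u)=\tilde\rho(u-s)\big(1+sF(g(u-s))\big).$$
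The sum of $\tilde\rho$ over a fibre of $g$ is at most one, and $\mathbb E(1+sF(w))=1$ for each $w$. Changing variables therefore gives, for $h\ge0$,
$$\mathbb E\int D\phi\cdot Z\cdot(h\circ\phi)\,d\omega\le\int h\,d\omega .$$
We iterate this and apply Jensen's inequality. The result is
$$\mathbb E\int\log D\Phi_n\,d\omega\le-\sum_{j<n}\omega_j(\mathbb E\log Z),$$
where $\omega_j$ is the law at time $j$ of the forward chain started from $\omega$. The function $\mathbb E\log Z$ is continuous on the circle, and the chain is Feller. Passing to a limit of Cesàro means, we find a stationary measure $m$ with
$$\gamma\le m(\Psi_1)-m(\Psi_2),\qquad\Psi_1=-\mathbb E\log\tilde\rho(u-s),\qquad\Psi_2=\mathbb E\log\big(1+sF(g(u-s))\big).$$
We are now in case (F).

If $|v|>4a^2$, then $F(g(v))=F(v)+O(a^2/t^2)$. Indeed $g(v)=v+O(a^2)$ for $|v|\ge1/2$, and otherwise both $F(g(v))$ and $F(v)$ vanish. Hence $\Psi_2=-\sigma^2(F'+F^2/2)+O(a^3/t^3+ak/t)$. By Lemma 4(c),
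$$m(\Psi_2)=\frac{\sigma^2}{t^2}\Big(\int\big(-f'-\tfrac12f^2\big)\Big(\frac{u-1}t\Big)dm(u)+o(1)\Big). \tag{12}$$
We also have
$$\Psi_1\le2a^2+\mathbb E\min\Big(\log\Big(1+\frac{r^2}{(u-s)^2}\Big),\,2\log\frac1a\Big). \tag{13}$$

Suppose that the energies are elliptic. The integral in (12) tends to $\int(-f'-f^2/2)\,d\omega$. Taking for $f$ a cutoff of $-2y/(1+y^2)$ makes this as close to $1/4$ as we wish.

For fixed $s$ and $r$, the superlevel sets of the minimum in (13) are intervals. By Lemma 4(b), every interval $I$ in $|X|\le1/5$ has $m(I)\le(1+o(1))(t/\pi)(|I|+aL^{-3})$. Outside this region $\Psi_1=O(a^2)$. Integrating over the levels gives $m(\Psi_1)\le(2+o(1))t\bar r$. By (4), $2t\bar r\le(1-\epsilon/\Gamma)\sigma^2/4t^2$. So $\gamma<0$ for a suitable $f$, a contradiction.

Suppose now that the energies are extreme, so that $a^2/t^2=t^{10/3}$. By (13) and Lemma 4(c),
$$m(\Psi_1)\le CL\,(m(k)+a^2)=o(a^2/t^2).$$
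It remains to make the integral in (12) positive.

For $M\ge8$, the arc $B=\{|u-1|\ge Mt\}$ has $X$-length at most $C/(Mt)$. By (9), within $C/(Mt)$ steps an orbit in $B$ either visits $\{|u|<2a\}$ or leaves $B$ through the end $1+Mt$. Visits of the first kind have frequency at most $4m(k)\le t$. After an exit of the second kind, the orbit must cross $[1-t,1+t]$ before it returns to $B$. Its steps there have size $O(t^2)$, so these exits have frequency $O(t)$. It follows that $m(B)\le C/M$.

Choose $f_1\in C_c^\infty$ with $f_1(y)=-y$ on $[-1,1]$, $|f_1'|\le1$ and $|f_1|\le2$. For $f(y)=M^{-2}f_1(y/M)$, the integral in (12) is at least $M^{-3}(1-2C/M)-2M^{-4}$. This is positive for large $M$, and again $\gamma<0$. ∎

## 7. Proof of Lemma 4

We pass from coarse scales to fine ones in a bounded number of stages. At each stage the chain is replaced by a sum of independent variables. Fix $\eta=1/200$. The symbol $\gtrless$ means $\ge$ in case (B) and $\le$ in case (F). Given an interval $I$, we write $I'$ for a suitable concentric interval of length $(1+o(1))|I|$. By subdivision, flatness at scale $\ell$ need only be checked for $\ell\le|I|\le2\ell$.

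**Lemma 7.** *Let $S=\sum c_js_j$ have variance $\Sigma^2$, where the $s_j$ are independent copies of $s$. Let $I$ be centred at $0$, with $aL\max|c_j|\ll|I|\ll\Sigma$ and $D|I|\ge t^C$. Suppose that a measure $m$ of mass at most one is flat with density $D$ at a scale $o(\Sigma)$ on $[-3\Sigma L,3\Sigma L]$. Then*
$$\int\mathbb P(x+S\in I)\,dm(x)\gtrless(1+o(1))D|I| .$$

*Proof.* Recall that $|s|\le a$ and $\sigma\asymp a$. For $|x|>2\Sigma L$ the integrand is $O(t^\infty)$, by Hoeffding's inequality. For the remaining $x$, the Berry–Esseen theorem replaces $S$ by a Gaussian with error $O(a\max|c_j|/\Sigma)$. Divide this range into cells of length $o(\Sigma)$ to which flatness applies. The Gaussian term gives a Riemann sum equal to $(1+o(1))D|I|$. The error term contributes $O(DaL\max|c_j|)$. ∎

### Step 1: many revolutions

Let $E$ be elliptic, and assume that
$$m(k)\le a^2t^{-8/3}. \tag{14}$$
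In case (B) this follows from (8). In case (F) it will follow from (c), whose proof does not use Step 1.

Take $n\ge1/t$ such that $\Sigma_n=a\sqrt n/t^2$ lies in $[t^4,2t^{-\eta}]$. Let $I$ have centre $y$ and length $|I|\asymp t^{2\eta}\Sigma_n$. Run the chain $X_j$ with initial law $m$. Let $G_j$ be the event that $\sum_{i<j}k(X_i)\le1/L$ and that, for all $l\le j$,
$$\Big|\sum_{i\le l}s_i\chi(X_{i-1})\Big|\le\Sigma_nL,\qquad\Big|\sum_{i\le l}s_i\chi'(X_{i-1})\Big|\le t\Sigma_nL .$$
By Azuma's inequality, these two bounds hold up to time $n$ with probability $1-O(t^\infty)$.

In case (B), (8) and (10) show that for $j\le n$ both $\Lambda_p^j$ and, on $G_j$, the product of the first $j$ weights $W_+^p$ are $1+o(1)$. Keeping only the branches $v_+$ in $m(T_p^jf)=\Lambda_p^jm(f)$, we get
$$\mathbb E[f(X_j);G_j]\le(1+o(1))m(f)\qquad(f\ge0). \tag{15}$$
In case (F), $X_j$ has law $m$, so (15) holds as well. Apply Markov's inequality to $\sum_{j<n}k(X_j)1_{G_j}$. With (14), this gives
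$$\mathbb P(G_n^c)\le2nL\,m(k)+O(t^\infty)\le CLt^{4/3}\Sigma_n^2=o(t|I|).$$

On $G_j$, the errors in (9) sum to $O(na^2/t^3+a\sqrt n)=O(t\Sigma_n^2+t^2\Sigma_n)$, by the Cauchy–Schwarz inequality. Thus $X_j$ is within $2\Sigma_nL$ of $X_0\pm j\tau$. So on $G_n$, only starting points with $|X_0\pm n\tau-y|\le3\Sigma_nL$ can reach $I$.

Put $c_j=\chi(y\mp(n-j+1)\tau)$ and $S=\sum_{j\le n}c_js_j$. For these starting points, $|\chi(X_{j-1})-c_j|\le5\Sigma_nL/t$ on $G_{j-1}$. By Azuma's inequality again, replacing $\chi(X_{j-1})$ by $c_j$ costs $O(t\Sigma_n^2L^2)$, outside an event of probability $O(t^\infty)$. All these errors are $o(|I|)$, so
$$m(I)\gtrless(1+o(1))\int\mathbb P\big(x\pm(n\tau+S)\in I'\big)\,dm(x)+o(t|I|). \tag{16}$$
Here $\operatorname{Var}S\asymp\Sigma_n^2$ and $a\max c_j\le t^{1/2}\Sigma_n$.

To start the induction, choose $n_0$ with $\Sigma_{n_0}\sim t^{-\eta}$. Then $n_0\ge t^{-4/3}$. Average (16) over $n_0\le n<n_0+\pi/\theta$. In this range $\operatorname{Var}S$ changes by a factor $1+o(1)$, and the points $x\pm n\tau$ go once around the circle with spacing $\tau\ll\Sigma_{n_0}$. The proof of Lemma 7 shows that the averaged integrand is $(1+o(1))t|I|/\pi$, uniformly in $x$. So $m$ is flat with density $t/\pi$ at scale $t^{2\eta}\Sigma_{n_0}$.

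Now reduce $\Sigma_n$ repeatedly by a factor between $t^\eta$ and $1$, each time applying (16) and Lemma 7. After boundedly many stages, $m$ is flat at scale $Ct^{2\eta}\max(at^{-5/2},t^4)$. This proves (a), given (14).

### Step 2: the final approach

Assume $t\le a^{1/6}$, which always holds in case (F). Extreme energies are now allowed. Use the coordinate $Y=\mp X$, which decreases along the chain. Put $J=\lfloor c_1/t\rfloor$, with $c_1$ so small that $\{|X|\le5J\}$ lies in the arc $|w-1|\ge4t$. Let $\mathcal A=\{-1/4\le Y\le4J\}$.

In case (B), set $m^*=m$. In case (F) we must first remove the orbits that enter $\mathcal A$ through the branch $v_-$. Call a step a *jump* if $|u-s|\le4a^2$, and let $\Pi$ be the stationary probability of a jump. A step ending in $\mathcal A$ has $1/3\le g(u-s)\le1$. Unless it is a jump, it therefore uses the branch $v_+$ and lowers $Y$ by $\tau+o(1)$.

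In the two-sided stationary chain, let $m^*$ be the law of the present position on the following event: the position is in $\mathcal A$, and no step of the current stay in $\mathcal A$, including the entering step, was a jump. After a jump, the chain visits $|X|\le1/4$ at most once before it jumps again or is outside $\mathcal A$. So
$$(m-m^*)(|X|\le1/4)\le\Pi. \tag{17}$$
The law of $s/a$ is fixed and is not a point mass. Hence $\mathbb P(|u-s|\le4a^2)\le1-c$ for every $u$. Splitting $m$ into $m^*$ and $m-m^*$ gives
$$\Pi\le\sup_{|s|\le a}m^*\{|u-s|\le4a^2\}+(1-c)\Pi. \tag{18}$$

Let $n\le J$, and put $\Theta_n=an^{5/2}$. Note that $\Theta_n\le t^{1/6}$. Let $I\subset\mathcal A$ have centre $y\le n/2$ and length at most $\Theta_n$, and suppose that $an^3=o(1+y)$.

Consider an $n$-step path that starts within $O(an^3)$ of $y+n\tau$. By (9) it satisfies $Y_j=y+(n-j)\tau+O(an^3)$, so $Y_j\ge1/2$ for $j<n$. Freezing the coefficients as in Step 1 now has a deterministic error:
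$$Y_n=Y_0-n\tau-S+O(\Theta_n^2),\qquad\operatorname{Var}S\asymp\Theta_n^2,\qquad\max c_j\le Cn^2 .$$
In case (B), the weight of such a path and $\Lambda_p^n$ are both $1+o(1)$. In case (F), every path counted in $m^*(I)$ is of this kind, and its starting point is counted by $m^*$. So for $|I|\gg\Theta_n^2$,
$$m^*(I)\gtrless(1+o(1))\int\mathbb P(Y-n\tau-S\in I')\,dm^*(Y). \tag{19}$$

Let $\mathcal F(n)$ be the statement that $m^*$ is flat with density $D$ at a scale $o(\Theta_n)$ on $[n/2,2n]$. Suppose that it holds for some $n\ge t^{-7\eta}$. By (19) and Lemma 7,
$$m^*\text{ is flat with density }D\text{ at scale }t^{3\eta}\Theta_n\text{ on }[nt^\eta/2,\ n/2]. \tag{20}$$
This implies $\mathcal F(n')$ for $nt^\eta\le n'\le n/4$. In boundedly many stages we conclude that
$$\mathcal F(J)\quad\Longrightarrow\quad\mathcal F(n)\ \text{ for }t^{-7\eta}\le n\le J/4. \tag{21}$$

### Step 3: proof of (c)

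In case (F), the chain visits a given unit interval in $[J/2,2J]$ at most twice in $J/4$ consecutive steps. Such an interval therefore has mass $O(t)$. So $\mathcal F(J)$ holds at scale $\Theta_J/L$, with $D=CtL/\Theta_J\asymp Lt^{7/2}/a$.

Apply (21). Then apply (19) and Lemma 7 with $n=\lceil t^{-7\eta}\rceil$ and $|y|\le1/4$. This shows that $m^*$ is upper flat with density $D$ at scale $at^{-15\eta}$ on $|X|\le1/4$. With (17) and (18),
$$m(k)\le CDat^{-15\eta}+Ca^2\le CLt^{7/2-15\eta}\le t^{3.4}.$$
This proves (c). Since $a^2\ge ct^6$, it also gives (14). So (a) is now proved in both cases.

### Step 4: below the size of a single step

Let $E$ be elliptic, with $t\le a^{1/6}$. Step 1 gives $\mathcal F(J)$ with $D=t/\pi$. Take $n=\lceil t^{-1/2}\rceil$. By (21), and by (20) applied to $4n$, the measure $m^*$ is flat at scale $Ct^{3\eta}\Theta_n$ on $[n/2,2n]$.

Let $|I|\asymp at^\eta$ and $|y|\le1/5$. Since $\Theta_n^2\le Cat^{1/6}$, relation (19) applies. After reversing the order of the indices, the coefficients of $S$ are
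$$c_j=t^{-2}\sin^2(j\theta+\alpha_0),\qquad|\alpha_0|\le2\theta .$$
The Berry–Esseen theorem is too weak at this scale, since $s$ may be lattice valued. We claim instead that
$$\mathbb Ee^{i\xi S}=O(t^\infty)\qquad\text{for}\quad\xi_0:=t^{-\eta}/\Theta_n\le|\xi|\le t^{-2\eta}/a. \tag{22}$$

Put $\|x\|=(1-|\mathbb Ee^{ixs/a}|^2)^{1/2}$. This is a multiple of the $L^2$ norm of $e^{ix(s_1-s_2)/a}-1$, so it is even and subadditive. Also $\|x\|\ge c|x|$ for $|x|\le c$, and
$$|\mathbb Ee^{i\xi S}|\le\exp\Big(-\tfrac12\sum_j\|a\xi c_j\|^2\Big).$$

If $a|\xi|\le t^{4\eta}$, use the indices $3\le j\le\min(n,c(a|\xi|)^{-1/2})$, for which $c_j\asymp j^2$. They contribute at least $c\min\big((\xi\Theta_n)^2,(a|\xi|)^{-1/2}\big)\ge ct^{-2\eta}$ to the sum.

If $t^{4\eta}\le a|\xi|\le t^{-2\eta}$, put $l=\lfloor t^{-1/2+\eta}\rfloor$. For $1\le j\le l$,
$$|c_j-4c_{j+l}+6c_{j+2l}-4c_{j+3l}+c_{j+4l}|=(8+o(1))\,t^{-2}\sin^4(l\theta)\asymp t^{4\eta}.$$
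After multiplication by $a|\xi|$, this lies between $ct^{8\eta}$ and $Ct^{2\eta}$. By subadditivity, one of the five indices $i$ has $\|a\xi c_i\|\ge ct^{8\eta}$. The $l$ groups of five are disjoint, so the sum is at least $ct^{-1/2+17\eta}$. This proves (22).

Approximate $1_I$ from below in case (B), and from above in case (F), by $f=f_0((\,\cdot-y)/|I|)$ with a fixed nonnegative $f_0\in C_c^\infty$. Put $\tilde f(Y)=\mathbb Ef(Y-n\tau-S)$. Fourier inversion, (22) and the rapid decay of $\hat f_0$ give $|\tilde f'|\le C|I|\xi_0^2$. Outside a window of length $CL\Theta_n$ we have $\tilde f=O(t^\infty)$.

On cells of length $Ct^{3\eta}\Theta_n$, the upper and lower Riemann sums of $\tilde f$ therefore differ from $\int\tilde f=\int f$ by at most
$$CL\Theta_n\cdot t^{3\eta}\Theta_n\cdot|I|\xi_0^2=CLt^\eta|I|=o(|I|).$$
Letting $f_0$ approach an indicator function, we conclude from (19) that $m^*$ is flat with density $t/\pi$ at scale $at^\eta$ on $|X|\le1/5$.

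In case (B) this gives (b). In case (F), (18) now gives $\Pi\le Cat^{1+\eta}=o(taL^{-3})$, and (b) follows from (17). This completes the proof of Lemma 4, and hence of Theorem 1. ∎
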